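\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
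\newcommand{\ba}{\mathbf{a}}
\newcommand{\Hk}{\mathrm{Hk}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[The error term in the fourth moment]{Square-Root Cancellation in the Fourth Moment of Derivatives of Dirichlet $L$-functions in Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We study the mixed fourth moments of derivatives of Dirichlet $L$-functions at the central point, for a prime modulus $Q\in\Fq[t]$, as $\deg Q\to\infty$. Let $\epsilon>0$ and fix $q\ge q_0(\epsilon)$, of any characteristic. We obtain every term of the main term predicted by Conrey, Farmer, Keating, Rubinstein and Snaith, and we prove that the error has the conjectured size $O(|Q|^{-1/2+\epsilon})$ in root mean square over $Q$, and hence for almost all $Q$. For every $Q$ the error is $O(|Q|^{-1/4+\epsilon})$. Both bounds hold uniformly for the shifted fourth moment on the critical line, where the exponent $1/2$ is best possible.
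\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ingham \cite{Ingham} found the fourth moment of the Riemann zeta-function in 1926, and Conrey \cite{Conrey} later treated its derivatives. For Dirichlet $L$-functions to a prime modulus $p$, the leading term is due to Heath-Brown \cite{HB}. The conjecture of Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS} is that
\begin{align*}
\frac{1}{p-2}\sum_{\substack{\chi \bmod p\\ \chi\neq\chi_0}}\Big|L\Big(\frac12,\chi\Big)\Big|^4=P(\log p)+O\big(p^{-\frac12+\epsilon}\big)
\end{align*}
for an explicit quartic polynomial $P$. Young \cite{Young} proved this with $\frac{5}{512}$ in place of $\frac12$. Blomer, Fouvry, Kowalski, Michel and Mili\'cevi\'c \cite{BFKMM} reached $\frac1{20}$, and Wu \cite{Wu} obtained a power saving for general moduli.

Over $\Fq[t]$, Tamam \cite{Tamam} found the leading term for a prime modulus $Q$. Andrade and Yiasemides extended this to general moduli \cite{AY2} and to derivatives \cite{AY}. Writing
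\begin{align*}
M_{k,l}(Q):=\frac{1}{\phi(Q)(\log q)^{2k+2l}}\sum_{\substack{\chi\bmod Q\\ \chi\ne\chi_0}}\Big|L^{(k)}\Big(\frac12,\chi\Big)\Big|^2\Big|L^{(l)}\Big(\frac12,\chi\Big)\Big|^2,
\end{align*}
the main theorem of \cite{AY} states that
\begin{align}\label{AYthm}
M_{k,l}(Q)=(1-q^{-1})\gamma_{k,l}(\deg Q)^{2k+2l+4}+O_{k,l}\big((\deg Q)^{2k+2l+\frac72}\big),
\end{align}
where $\gamma_{k,l}$ is an explicit integral. We show that, for large fixed $q$, the moment equals a polynomial in $\deg Q$ up to an error which has the conjectured square-root size for almost all $Q$, and is $O(|Q|^{-1/4+\epsilon})$ for all $Q$.

The problem is to count solutions of $AB\equiv CD \pmod Q$, and its difficulty depends on $h=\deg AB-\deg CD$. For $h\le\deg Q$ we use automorphic forms, in an argument related to Motohashi's formula \cite{Motohashi}. For $h>\deg Q$ we first multiply $Q$ by auxiliary quadratic polynomials, until its degree reaches $h$. We then remove them one at a time by letting their two roots collide. The main point is that the mean square bound survives each collision, because the other roots of the modulus are free to move.

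We use several ideas from elsewhere. Multiplying by a Vandermonde determinant to identify the main term is taken from Sawin \cite{SawRep}. So are the use of vanishing cycles for congruences of this kind, with their singularities described by a common multiple of small degree \cite{SawSurvey,SawAP}, and the principle behind Lemma \ref{pointwise} \cite{SawStalks}. Shende and Tsimerman \cite{ST} studied a related counting problem through rank two bundles on $\bP^1$. The calculation in Lemma \ref{lattice} is a version of a standard one for Hecke modifications; see Nadler and Yun \cite{NY}. For related work with $q$ fixed, see \cite{FLMS,SS}.

\section{Notation and Results}

Let $\cA=\Fq[t]$ and $|A|=q^{\deg A}$. The sets of monic, monic square-free and monic prime polynomials of degree $n$ are $\cM_n$, $\cH_n$ and $\cP_n$. Throughout, $n=\deg Q\ge3$. A character is \emph{even} if it is trivial on $\Fq^*$, and \emph{odd} otherwise. Constants implied by $O$ and $\ll$ are absolute unless a subscript says otherwise. Put
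\begin{align*}
L_e(\chi):=\sum_{A\in\cM_e}\chi(A),\qquad \cL(z,\chi):=\sum_{e\ge0}L_e(\chi)q^{-e/2}z^e,
\end{align*}
so that $L(s,\chi)=\cL(q^{1/2-s},\chi)$. For $Q\in\cP_n$, the shifted fourth moment is
\begin{align*}
I_Q(z):=\frac1{\phi(Q)}\sum_{\chi\ne\chi_0}\cL(z_1,\chi)\cL(z_2,\chi)\cL(z_3^{-1},\overline\chi)\cL(z_4^{-1},\overline\chi).
\end{align*}

\begin{definition}[The Main Term]
Let $p_\infty(z):=1-q^{-1/2}z$ and $\Pi_0:=p_\infty(z_1)p_\infty(z_2)p_\infty(z_3^{-1})p_\infty(z_4^{-1})$. Put
\begin{align*}
Z_O:=\frac{1-z_1z_2/(qz_3z_4)}{\prod_{i\le2<j}(1-z_i/z_j)},\qquad Z_E:=\frac{Z_O}{\Pi_0}.
\end{align*}
Let $\sum'$ denote the sum over the six ways of choosing which two variables play the role of $z_3,z_4$. We define
\begin{gather*}
\cR_O:=\frac{q-2}{q-1}\sideset{}{'}\sum(z_3z_4)^{n-1}Z_O,\qquad \cR_E:=\frac1{q-1}\sideset{}{'}\sum(z_3z_4)^{n-2}Z_E,\\
\cR_n:=(z_3z_4)^{1-n}\cR_O+(z_3z_4)^{2-n}\Pi_0\cR_E .
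\end{gather*}
\end{definition}

This is the prediction of the recipe of \cite{CFKRS}, applied separately to the odd and the even characters. Let $\Delta=\prod_{i<j}(z_j-z_i)$. Then $\Delta\cR_O$ and $\Delta\cR_E$ are antisymmetric and holomorphic for $q^{-1/2}<|z_i|<q^{1/2}$, so $\cR_n$ is holomorphic there. With $\Omega_i=z_i\partial/\partial z_i$ we have
\begin{align}\label{derivs}
M_{k,l}(Q)=(-\Omega_1\Omega_3)^k(-\Omega_2\Omega_4)^lI_Q(1,1,1,1).
\end{align}
Let $P_{k,l}(n)$ be the right side of (\ref{derivs}) with $\cR_n$ in place of $I_Q$. Putting $z_i=e^{x_i}$ and expanding in homogeneous parts shows that it is a polynomial in $n$ of degree at most $2k+2l+4$.

\begin{theorem}\label{main}
For every $\epsilon>0$ there is $q_0(\epsilon)$ such that the following holds for all prime powers $q\ge q_0(\epsilon)$ and all $k,l\ge0$. We have
\begin{align*}
\bigg(\frac1{|\cP_n|}\sum_{Q\in\cP_n}\big|M_{k,l}(Q)-P_{k,l}(n)\big|^2\bigg)^{\frac12}\ll_{q,k,l,\epsilon}q^{n(-\frac12+\epsilon)},
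\end{align*}
and for every prime $Q$ we have
\begin{align*}
M_{k,l}(Q)=P_{k,l}(\deg Q)+O_{q,k,l,\epsilon}\big(|Q|^{-\frac14+\epsilon}\big).
\end{align*}
\end{theorem}

In particular, the error is at most $|Q|^{-1/2+2\epsilon}$ for all but a proportion $O_{q,k,l,\epsilon}(q^{-2\epsilon n})$ of $Q\in\cP_n$. Comparison with (\ref{AYthm}) identifies the leading coefficient of $P_{k,l}$.

For a Laurent series $F=\sum_{e\in\mathbb Z^4}F_ez^e$ we put
\begin{align*}
\|F\|:=\sum_e|F_e|\Big(1+\frac1n\Big)^{\max_i|e_i|}.
\end{align*}
This norm is submultiplicative. It bounds $|F|$ on the torus $|z_i|=1$, which corresponds to arbitrary shifts along the critical line. Theorem \ref{main} follows from the next result.

\begin{theorem}\label{shifted}
There is an absolute constant $c_0$ such that, for all prime powers $q$ and all $n\ge3$,
\begin{align*}
\frac1{|\cP_n|}\sum_{Q\in\cP_n}\|I_Q-\cR_n\|^2\le q^{c_0}c_0^n\,q^{-n},\qquad \max_{Q\in\cP_n}\|I_Q-\cR_n\|\le q^{c_0}c_0^n\,q^{-n/4}.
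\end{align*}
\end{theorem}

No other choice of main term can improve the factor $q^{-n}$:

\begin{theorem}\label{sharp}
Let $q\ge3$ and let $n$ be large in terms of $q$. For every continuous function $F$ on the torus $|z_i|=1$,
\begin{align*}
\frac1{|\cP_n|}\sum_{Q\in\cP_n}\max_{|z_i|=1}|I_Q(z)-F(z)|^2\gg_q q^{-n}.
\end{align*}
\end{theorem}

\begin{remark}
The full conjecture asks for the error $O(|Q|^{-1/2+\epsilon})$ for every $Q$ and every $q$. We do not prove this. For individual moduli we reach half of the conjectured exponent, and Theorem \ref{shifted} has content only when $q$ exceeds an absolute constant.
\end{remark}

\section{Preliminary Results}

The following facts can be found in Rosen's book \cite{Rosen}.

\begin{lemma}\label{FE}
Let $\chi\ne\chi_0$ be a character modulo $Q\in\cP_n$. If $\chi$ is odd, put $\widetilde\cL=\cL$ and $m=n-1$. If $\chi$ is even, put $\widetilde\cL=\cL/p_\infty$ and $m=n-2$. Then $\widetilde\cL(z,\chi)$ is a polynomial of degree $m$, and
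\begin{align*}
\widetilde\cL(z,\chi)=\varepsilon(\chi)z^m\widetilde\cL(z^{-1},\overline\chi),\qquad|\varepsilon(\chi)|=1 .
\end{align*}
For a non-trivial character to any modulus of degree $n$, $\widetilde\cL$ is a polynomial of degree less than $n$ with no zeros in $|z|<1$.
\end{lemma}

We shall first prove our estimates as the constant field grows. We fix a base field and data defined over it, including $n$ and a multiplicative character $\eta$. We let $\Fq$ run through its finite extensions, composing $\eta$ with the norm. The notation $X\lesssim Y$ means $|X|\le KY$ with $K$ independent of the extension; $K$ may depend on all the fixed data. A term $O(1)$ in an exponent is still absolute. The next lemma returns us to a fixed field.

\begin{lemma}\label{Betti}
Let $T$ be a sum of $n^{O(1)}$ terms $\pm q^j\sum_{x\in X(\Fq)}\eta(G(x))$. Suppose each $X$ is defined over the base field by $O(n)$ equations of degree $O(1)$ in $O(n)$ variables, and $G$ is a polynomial of degree $O(1)$ that is invertible on $X$. If $T\lesssim q^w$, then $|T|\le e^{O(n)}q^w$ over the base field itself.
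\end{lemma}

\begin{proof}
By Katz \cite[Theorem 12]{Katz}, the compactly supported Betti numbers of each term sum to $e^{O(n)}$. So the value of $T$ over the extension of degree $r$ is $\sum_im_i\alpha_i^r$, with distinct $\alpha_i$, non-zero integers $m_i$, and $\sum|m_i|\le e^{O(n)}$. The generating series in $r$ has a pole at each $\alpha_i^{-1}$, so the hypothesis forces $|\alpha_i|\le q^w$.
\end{proof}

We work with mixed complexes of $\overline{\mathbb Q}_\ell$-sheaves \cite{BBD,Deligne}, and write $t_\cF$ for the trace function of $\cF$. A \emph{constituent of $\cF$ in degree $i$} is a simple subquotient of ${}^pH^i(\cF)$. It is pure, of weight at most $w+i$ if $\cF$ has weights at most $w$. A complex lies in ${}^pD^{\le m}$ if and only if its stalk at each point with $e$-dimensional closure lies in degrees at most $m-e$.

For a function $f$, let $\varphi_f$ be the vanishing cycles functor along $f=0$, shifted so that it is the identity on complexes supported there. It is exact for the perverse $t$-structure, as are the nearby cycles. It commutes with proper direct image, smooth pullback, and external product with a fixed complex \cite[\S4]{Illusie}. We write ULA for ``universally locally acyclic''. This property is local for the smooth topology and is preserved by proper direct image. If $f$ is ULA for $\cF$, then $\varphi_f\cF=0$. Finally, if $(p,g)$ is a smooth map to a product, then $g$ is ULA for every complex pulled back by $p$ \cite[Th.\ finitude, 2.16]{SGA}.

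\begin{lemma}\label{weights}
Let $\cF$ be a mixed complex on a variety $U$, with class $\sum m_\cE[\cE]$ in the Grothendieck group, where the $\cE$ are distinct simple perverse sheaves. Then $\sum_{x\in U(\Fq)}|t_\cF(x)|^2\lesssim q^w$ if and only if $m_\cE=0$ for all $\cE$ of weight greater than $w$.
\end{lemma}

\begin{proof}
The trace functions of geometrically simple, geometrically distinct perverse sheaves of weight $0$ are orthonormal up to an error $\lesssim q^{-1/2}$ \cite[Theorem 7.13]{SFFK}. Let $w'$ be the largest weight with some $m_\cE\ne0$. Over the extension of degree $r$ the sum is therefore $q^{w'}(\sum_j|c_j(r)|^2+o(1))$, where $j$ runs over geometric isomorphism classes and $c_j(r)$ is a finite linear combination of $r$th powers of numbers of modulus one. The $c_j$ are not all identically zero, so they do not all tend to zero.
\end{proof}

\begin{lemma}\label{pointwise}
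Suppose that $\sum_{x\in U(\Fq)}|t_\cF(x)|^2\lesssim q^w$. Let $x_0$ be a point over the base field. Suppose that a map $g$ to $\bA^k$, defined on a geometric \'etale neighbourhood of $x_0$, is ULA for $\cF$. Then $|t_\cF(x_0)|^2\lesssim q^{w-k}$.
\end{lemma}

\begin{proof}
Assume $g(x_0)=0$, and let $\cE$ be a constituent. By exactness $\varphi_{g_1}\cE=0$. Hence $\cE|_{g_1=0}[-1]$ is perverse, and is a subquotient of the perverse cohomology of $\cF|_{g_1=0}$. Repeating this shows that $\cE|_{g=0}[-k]$ is perverse, so the stalk of $\cE$ at $x_0$ lies in degrees at most $-k$. By Lemma \ref{weights}, only those $\cE$ of weight at most $w$ contribute to $t_\cF$, and their stalks have weights at most $w-k$.
\end{proof}

\section{Fourth Moments: Reducing to Congruence Sums}

Let $\eta$ be a character of $\Fq^*$. Define functions $w^!_\eta$ and $w^*_\eta$ on $\Fq$ as follows. Both agree with $\eta$ on $\Fq^*$, and both vanish at $0$, except that $w_\eta^*(0)=1-q$ when $\eta$ is trivial. Thus $w^*_\eta$ always has mean zero. Let $V_a$ be the vector space of polynomials of degree at most $a$, and let $A_a$ be the coefficient of $t^a$ in $A$.

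\begin{definition}
For a quadruple $\ba=(a,b,c,d)$ of non-negative integers, put
\begin{align*}
\sigma:=a+b+c+d,\qquad h:=a+b-c-d .
\end{align*}
We call $\ba$ \emph{admissible} if $h\ge1$ and $a$, $b$, $c+d$ are less than $n$. For $\bullet\in\{!,*\}$ and $Q\in\cH_n$, let
\begin{align*}
W^\bullet:=w^\bullet_\eta(A_a)w^\bullet_\eta(B_b)w^*_{\overline\eta}(C_c)w^*_{\overline\eta}(D_d),\qquad S^\bullet_Q(\ba):=\sum_{A,B,C,D\ne0}W^\bullet\,\nu_Q(A,B,C,D).
\end{align*}
Here $(A,B,C,D)\in V_a\times V_b\times V_c\times V_d$, and $\nu_Q$ is the number of sublattices of $\cA^2$ of determinant $Q$ that contain $(A,C)$ and $(D,B)$. For admissible $\ba$, a \emph{mildly unbalanced sum} is $S^!_Q(\ba)$ with $h\le n$ and $a+c,\,b+d<n$. A \emph{very unbalanced sum} is $S^*_Q(\ba)$ with $h>n$.
\end{definition}

Such a lattice is a choice of line modulo each prime factor of $Q$. So $\nu_Q=0$ unless $AB\equiv CD\pmod Q$, in which case
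\begin{align}\label{nu}
\nu_Q=\sum_{G\mid(A,B,C,D,Q)}|G|,
\end{align}
with $G$ monic. Put $L^!_e=L_e$. Put $L^*_e=L_e$ for odd $\chi$, and $L^*_e=L_e+(1-q)\sum_{e'<e}L_{e'}$ for even $\chi$. For prime $Q$ and admissible $\ba$, orthogonality gives
\begin{align}\label{orth}
S_Q^\bullet(\ba)=\frac{(q-1)^4}{\phi(Q)}\sum_{\chi|_{\Fq^*}=\overline\eta}L^\bullet_a(\chi)L^\bullet_b(\chi)L^*_c(\overline\chi)L^*_d(\overline\chi).
\end{align}

\begin{proposition}\label{reduction}
For $Q\in\cP_n$ we have
\begin{align*}
\|I_Q-\cR_n\|\le(qn)^{O(1)}\Big(q^{-n/2}+\max q^{-\sigma/2}|S^\bullet_Q(\ba)|\Big),
\end{align*}
where the maximum is over all $\eta$ and all mildly or very unbalanced sums.
\end{proposition}

To prove this, let $J_O$ and $J_E$ be the symmetric polynomials
\begin{align*}
\frac1{\phi(Q)}\sum_\chi\varepsilon(\chi)^{-2}\prod_{i=1}^4\widetilde\cL(z_i,\chi),
\end{align*}
summed over the odd and the non-trivial even characters respectively. By Lemma \ref{FE},
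\begin{align*}
I_Q=(z_3z_4)^{1-n}J_O+(z_3z_4)^{2-n}\Pi_0J_E .
\end{align*}
So we must bound $E_O:=J_O-\cR_O$ and $E_E:=J_E-\cR_E$. With $m$ as in Lemma \ref{FE}, both satisfy $E(z)=(z_1z_2z_3z_4)^mE(z^{-1})$. Let $E^{(j)}$ be the homogeneous part of degree $2m+j$.

\begin{lemma}\label{balanced}
The norms of $E_O^{(0)}$, and of $E_E^{(j)}$ for $|j|\le2$, are at most $(qn)^{O(1)}q^{-n/2}$.
\end{lemma}

\begin{proof}
Let $\lambda_1<\dots<\lambda_4$ have sum $2m+j+6$, and let $c_\lambda$ be the coefficient of $z^\lambda$ in $\Delta E$. By antisymmetry,
\begin{align*}
E^{(j)}=\sum_\lambda c_\lambda\det\big(z_i^{\lambda_{i'}}\big)/\Delta .
\end{align*}
Each quotient is a Schur function. By the Weyl dimension formula its norm is $\ll(1+|\lambda|)^6(1+1/n)^{|\lambda|}$, where $|\lambda|=\max|\lambda_i|$.

A monomial $z^e$ of $J$ that contributes to $c_\lambda$ has $e_1+e_2\le\lambda_1+\lambda_2-1\le m+j/2$. Apply the functional equation to the third and fourth factors of $J$. The coefficient of $z^e$ then involves $\chi(AB)\overline\chi(CD)$ only for monic polynomials with $\deg AB\le m+j/2<n$ and $\deg CD\le m-j/2<n$. So orthogonality leaves only the terms $AB=CD$ and, in the even case, the correction for $\chi_0$. By Ramanujan's identity, the terms $AB=CD$ have generating series $Z_O$ in the odd case and $Z_E$ in the even case. They cancel exactly the unpermuted term of $\sum'$.

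The correction for $\chi_0$ is
\begin{align*}
-\frac{(z_3z_4)^m}{\phi(Q)}\zeta(z_1)\zeta(z_2)\zeta(z_3^{-1})\zeta(z_4^{-1}),\qquad \zeta(z):=\frac1{(1-q^{1/2}z)(1-q^{-1/2}z)} .
\end{align*}
For $a,b\ge0$, the coefficient of $z_1^az_2^b$ in $(z_2-z_1)\zeta(z_1)\zeta(z_2)$ is $(q^{(b-a)/2}-q^{(a-b)/2})/(q^{1/2}-q^{-1/2})$. So this correction affects $c_\lambda$ only if $0\le\lambda_1<\lambda_4\le m+3$, and then by at most $q^{-n+(\lambda_4-\lambda_1)/2+O(1)}\le q^{-n/2+O(1)}$.

Lastly, consider the term of $\sum'$ in which $z_{i_3},z_{i_4}$ play the role of $z_3,z_4$, with $\{i_3,i_4\}\ne\{3,4\}$. After multiplication by $\Delta$ its only possible denominators are the factors $p_\infty$. It therefore contributes at most $q^{-u/2+O(1)}$, where
\begin{align*}
u=|\lambda_{i_1}|+|\lambda_{i_2}|+|n-\lambda_{i_3}|+|n-\lambda_{i_4}| .
\end{align*}
One of $\lambda_{i_1},\lambda_{i_2}$ exceeds one of $\lambda_{i_3},\lambda_{i_4}$, so $u\ge n$. Also $|\lambda|\le n+u$ and $1+1/n\le4/3<\sqrt2$. Summing over $\lambda$ gives the result.
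\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
Let $\Pi=\prod_{i}p_\infty(z_i)$. Neither $\cR_O$ nor $\Pi\cR_E$ has terms of total degree greater than $2n-2$. Let $J_O^+$ and $J_E^+$ be the parts of $J_O$ and $\Pi J_E$ of total degree greater than $2n-2$. Then $\sum_{j\ge1}E_O^{(j)}=J_O^+$. Also, $\Pi\sum_{j\ge3}E_E^{(j)}$ differs from $J_E^+$ by some homogeneous parts of $\Pi\sum_{|j|\le2}E_E^{(j)}$. Since $\|\Pi^{\pm1}\|\ll1$, Lemma \ref{balanced} and the symmetry $j\mapsto-j$ reduce us to bounding the coefficients of $J_O^+$ and $J_E^+$.

These coefficients are
\begin{align*}
\frac1{\phi(Q)}\sum_\chi\varepsilon(\chi)^{-2}\prod_{i=1}^4L_{e_i}(\chi)q^{-e_i/2},\qquad \sum_ie_i>2n-2,
\end{align*}
and we may assume $0\le e_1\le\dots\le e_4\le n-1$. Put $\ba=(e_1,e_2,n-1-e_3,n-1-e_4)$. This is admissible, with $a+c,\,b+d<n$. The functional equation gives
\begin{align*}
\varepsilon(\chi)^{-1}L_{n-1-c}(\chi)q^{-(n-1-c)/2}=\delta\,L_c^*(\overline\chi)q^{-c/2},
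\end{align*}
where $\delta=1$ for odd $\chi$ and $\delta=-q^{-1/2}$ for even $\chi$. So we must bound $q^{-\sigma/2}$ times the sum (\ref{orth}) with $\bullet={!}$ and with $\chi_0$ omitted.

For $e<n$ we have $L_e(\chi_0)=q^e$ and $L_e^*(\chi_0)=1$. If $h\le n$, restoring $\chi_0$ costs $q^{h/2-n+O(1)}\le q^{-n/2+O(1)}$, and we obtain a mildly unbalanced sum.

Suppose $h>n$. For odd $\chi$ we have $L_a=L_a^*$. For even $\chi\ne\chi_0$, the polynomial $\sum L_e^*x^e=\frac{1-qx}{1-x}\sum L_ex^e$ has degree $n-1$. Expanding $\frac{1-x}{1-qx}$ in powers of $x^{-1}$ gives
\begin{align*}
L_a=\sum_{0\le i<n-a}\delta_iL^*_{a+i},\qquad|\delta_i|\le q^{-i}.
\end{align*}
We substitute this for $L_a$ and $L_b$, and then restore $\chi_0$ at a cost of $n^2q^{-n+O(1)}$. We obtain very unbalanced sums, with coefficients of the required size.
\end{proof}

\section{Fourth Moments: The Mildly Unbalanced Sums}

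\begin{proposition}\label{mild}
If $\ba$ is admissible and $h\le n$, then $\sum_{Q\in\cH_n}|S_Q^!(\ba)|^2\lesssim q^{\sigma+O(1)}$.
\end{proposition}

Let $K_\infty=\Fq((t^{-1}))$. We work on $\mathrm{PGL}_2(K_\infty)/\mathrm{PGL}_2(\cA)$, the space of lattices in $K_\infty^2$ up to scaling, with its invariant probability measure. For monic $H$, let $T_HF(\Lambda)$ be the sum of $F$ over the sublattices of $\Lambda$ of relative determinant $H$, and put $\Av_j=\sum_{H\in\cM_j}T_H$. These operators commute with each other and with the group action. For $u<v$, let
\begin{align*}
K_{u,v}:=\Big\{\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}:|\alpha|=|\delta|=1,\ |\beta|\le q^u,\ |\gamma|\le q^{-v}\Big\}.
\end{align*}
From now on take $u=d-b$ and $v=a-c$, so that $v-u=h$. We call $F$ \emph{new} if it is invariant under $K_{u-1,v+1}$ and its averages over $K_{u,v+1}$ and over $K_{u-1,v}$ vanish.

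\begin{lemma}\label{RH}
If $F\in L^2$ is new, then $\|\Av_jF\|_2\le2^hq^j\|F\|_2$.
\end{lemma}

\begin{proof}
The group $K_{u-1,v+1}$ is conjugate to the Hecke congruence subgroup of level $\infty^{h+2}$. By the theory of newforms \cite{Casselman}, the spectral decomposition \cite{MW} of $F$ involves only representations of conductor exactly $\infty^{h+2}$. These are cuspidal, or are induced from a unitary character ramified at $\infty$. On each of them $T_H$ acts by $|H|^{1/2}\lambda(H)$, where the standard $L$-function $\sum_H\lambda(H)x^{\deg H}$ is a polynomial of degree at most $h$. Its inverse roots have modulus at most $q^{1/2}$, by the theorems of Weil, Drinfeld and Deligne (see \cite{Deligne,Lafforgue}). So $\Av_j$ acts by a scalar of modulus at most $\binom hjq^j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mild}]
We first add to $S^!_Q$ the terms with $CD=0$. Consider $C=0$ and use (\ref{nu}). The sum of $w^*_{\overline\eta}(D_d)$ over the multiples of $G$ in $V_d$ is $0$ if $\deg G\le d$, and is at most $q$ in size otherwise. The number of non-zero $A,B$ with $G\mid(A,B)$ and $Q\mid AB$ is $\lesssim q^{a+b+2-n}/|G|$. The cases $D=0$ and $C=D=0$ are handled in the same way. So the added terms are $\lesssim q^{a+b-n+O(1)}$, which is acceptable because $2(a+b)-n\le\sigma$. Call the completed sum $S'_Q$.

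Extend $W^!$ to $K_\infty^4$ by the same formula on $|A|\le q^a,\dots,|D|\le q^d$, and by zero elsewhere. On its support $|AB-CD|=q^{a+b}$. Let $\Psi(\Lambda)$ be the sum of $W^!$ over the bases $(A,C),(D,B)$ of the multiple $t^i\Lambda$ of covolume $q^{a+b}$, and let it be zero if there is no such multiple. Grouping pairs of vectors by the lattice that they span, we get
\begin{align*}
S'_Q=T_Q\Av_j\Psi(\cA^2),\qquad j=a+b-n .
\end{align*}

The function $\Psi$ is new. Indeed, $K_{u-1,v+1}$ preserves $W^!$. The upper unipotent matrices with $|\beta|\le q^u$ fix $A_a,B_b,C_c$ and translate $D_d$ through $\Fq$, and $w^*_{\overline\eta}$ has mean zero. The lower ones with $|\gamma|\le q^{-v}$ do the same to $C_c$.

If $c\ge b$ then $\Psi=0$, as we see by adding $\lambda t^{c-b}(D,B)$ to $(A,C)$ and summing over $\lambda\in\Fq$. Likewise $\Psi=0$ if $d\ge a$. Otherwise, two bases of one lattice that lie in the support of $W^!$ differ by a constant diagonal matrix, so $|\Psi|\le q^4$. The support of $\Psi$ lies in a single $K_{u,v}$-orbit, of measure $q^{-h+O(1)}$. In all cases,
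\begin{align}\label{Psi}
\|\Psi\|_2^2\le q^{-h+O(1)}.
\end{align}

Let $\Lambda_{x,y}$ be the lattice spanned by $(1,0)$ and $(x,y)$. Write $F(\Lambda_{x,y})=\sum_{H\in\cA}\widehat F(H,y)e(Hx)$, where $e$ is a non-trivial additive character of the coefficient of $t^{-1}$. If $F$ is new, then $\widehat F(H,y)$ depends only on $|y|$ and on $H$ up to $\Fq^*$, and it vanishes unless $|Hy|=q^{-u-1}$. The usual formula for Hecke operators gives $\widehat{T_HF}(1,y)=|H|\widehat F(H,y/H)$. Put $j'=-u-1$ and $y=t^{j'-n}$. Using this formula twice, we find that
\begin{align*}
T_QF(\cA^2)=(q-1)\sum_{H\in\cM_{j'}}\widehat{T_QF}(H,1)=(q-1)q^{n-j'}\widehat{\Av_{j'}F}(Q,y).
\end{align*}
If $j$ or $j'$ is negative then $S'_Q=0$. Otherwise, put $\Phi=\Av_{j'}\Av_j\Psi$. Parseval's identity gives
\begin{align}\label{Parseval}
\sum_Q|S'_Q|^2\le q^{2n-2j'+2}\int_{K_\infty/\cA}|\Phi(\Lambda_{x,y})|^2\,dx .
\end{align}

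Let $N(\Lambda)$ count the primitive vectors $(x_1,x_2)$ with $|x_1|=1$ and $|x_2|\le q^{-v-1}$ in the multiple of $\Lambda$ of covolume $|y|$. This region is the $K_{u-1,v+1}$-orbit of $(1,0)$, so unfolding gives
\begin{align*}
\int|\Phi|^2N=\Big(\int N\Big)\int_{K_\infty/\cA}|\Phi(\Lambda_{x,y})|^2\,dx .
\end{align*}
The volume of the region, divided by $|y|$, is $q^{n-h+O(1)}$. So $\int N=q^{n-h+O(1)}$ by Siegel's mean value formula. We also have $N\le q^{n-h+O(1)}$. For either the lattice vectors in the box $|x_1|\le1$, $|x_2|\le q^{-v-1}$ lie on a line, in which case $N<q$, or by Riemann--Roch their number is proportional to the volume. Hence the integral in (\ref{Parseval}) is at most $q^{O(1)}\|\Phi\|_2^2$. Lemma \ref{RH} and (\ref{Psi}) now bound (\ref{Parseval}) by $16^hq^{2n+2j-h+O(1)}=16^hq^{\sigma+O(1)}$.
\end{proof}

\begin{corollary}\label{base}
If $\ba$ is admissible and $n\in\{h,h+1\}$, then $\sum_{Q\in\cH_n}|S_Q^*(\ba)|^2\lesssim q^{\sigma+O(1)}$.
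\end{corollary}

\begin{proof}
Splitting according to the degrees of $A$ and $B$ expresses $S^*_Q(\ba)$ in terms of the sums $S_Q^!(a',b',c,d)$ with $a'\le a$ and $b'\le b$, with coefficients at most $q^2$. Proposition \ref{mild} covers those with $a'+b'>c+d$. In the others the congruence forces $AB=CD$, since $c+d<n$. By (\ref{nu}) they are $\lesssim q^{c+d+O(1)}$, and $n+2(c+d)\le\sigma+1$.
\end{proof}

\section{Fourth Moments: The Very Unbalanced Sums}

\begin{proposition}\label{very}
There is an absolute constant $c_1$ such that, if $\ba$ is admissible and $n\le h+1$, then $\sum_{Q\in\cH_n}|S_Q^*(\ba)|^2\lesssim q^{\sigma+c_1}$.
\end{proposition}

We begin by realising the sums as trace functions. Let $\ba$ be admissible, and let $U$ be one of the following smooth $n$-dimensional varieties.
\begin{enumerate}
\item[(i)] $U=\cH_n$. Here $\Hk$ is the variety of lattices $\Lambda\subset\cA^2$ with determinant $Q\in U$.
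\item[(ii)] $U$ is the variety of $(s_1,s_2,Q_0)$ with $Q_0\in\cH_{n-2}$ and $Q_0(s_1)Q_0(s_2)\ne0$. Here $Q=(t-s_1)(t-s_2)Q_0$, and $\Hk$ is the variety of chains $\cA^2\supset\Lambda_1\supset\Lambda$ with determinants $t-s_1$ and $Q$.
\end{enumerate}
In both cases $\Hk\to U$ is smooth and proper. In case (i) put $Q_0=Q$. The roots of $Q_0$, together with $s_1,s_2$ in case (ii), are \'etale coordinates on $U$.

Let $\cJ\to U$ be the vector bundle of $(A,B,C,D,\kappa)\in(\cA/Q)^4\times\bA^1$. Consider the subvariety of $\cJ\times_U\Hk$ on which $\kappa\ne0$ and $(A,C),(\kappa D,B)\in\Lambda$. Let $\cN$ be the compactly supported direct image, on $\cJ$, of the Kummer sheaf $\overline\eta(\kappa)$ on this subvariety. For $j:\Gm\to\bA^1$, the extensions $j_!$ and $Rj_*$ of the Kummer sheaf $\eta$ have trace functions $w^!_\eta$ and $w^*_\eta$. Let $\cW$ be the external product of four of these, on $\bA^4$, whose trace function is $W^\bullet$.

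Let $\widetilde Y$ be the product of $U$ with the variety of $(A,B,C,D,\kappa)$, where now $A\in V_a,\dots,D\in V_d$ are non-zero and $\kappa\in\bA^1$. Reduction modulo $Q$ and the four top coefficients give a map $\ev:\widetilde Y\to\cJ\times\bA^4$. Put
\begin{align*}
\cK:=\ev^*(\cN\boxtimes\cW).
\end{align*}

Let $\cG$ be the smooth group scheme over $U$ of those $(u_1,\dots,u_4)\in((\cA/Q)^*)^4$ for which $\lambda=u_1u_2/(u_3u_4)$ is a constant. It acts on $\cJ$ by multiplying the five entries by $u_1,\dots,u_4,\lambda$, and on $\Hk$ through $\mathrm{diag}(u_1,u_3)$. So $\cN$ is $\cG$-equivariant up to the Kummer sheaf $\overline\eta(\lambda)$. In particular $\cK$ is equivariant for the constants $\Gm^4$, and we regard it as a complex on $Y=\widetilde Y/\Gm^4$. This is a line bundle over $\bP^a\times\bP^b\times\bP^c\times\bP^d\times U$, of total dimension $\sigma+n+1$.

The support of $\cK$ lies in the closed set
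\begin{align*}
X:=\{AB\equiv\kappa CD \pmod Q\}\subset Y .
\end{align*}
Since $c+d<n$ we have $Q\nmid CD$, so $X$ has no limit points at $\kappa=\infty$. Thus the projection $\pi:Y\to U$ is proper on $X$. The complex $\cF:=R\pi_!\cK$ has weights at most $4$. In case (i) its trace function is $(q-1)^{-3}S_Q^\bullet(\ba)$.

We need two descriptions of the local structure of $\cK$.

\begin{lemma}\label{lattice}
Let $g$ be a smooth map to $\bA^k$, defined \'etale locally on $U$. Let $x\in X$ be a geometric point with $\kappa\ne0$ at which $g\pi$ is not ULA for $\cK$. Then there are a lattice $\Lambda$ of determinant $Q$ containing $(A,C)$ and $(\kappa D,B)$, and a non-zero polynomial matrix
\begin{align*}
\vartheta=\begin{pmatrix}0&\beta\\ \gamma&0\end{pmatrix},\qquad\deg\beta<a-c,\quad\deg\gamma<b-d,\quad\vartheta\Lambda\subset\Lambda,
\end{align*}
with the following property. For some covector $\theta$ in the span of $dg_1,\dots,dg_k$, and every root $s$ of $Q_0$, the coefficient $\theta_s$ of $ds$ is the eigenvalue of $\vartheta(s)$ on the line that $\Lambda$ determines modulo $t-s$.
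\end{lemma}

\begin{proof}
Let $K^1$ be the subgroup of $K_{u-1,v+1}$ whose diagonal entries are congruent to $1$ modulo $t^{-1}$. It preserves the box $|A|\le q^a$, $|C|\le q^c$, the box $|D|\le q^d$, $|B|\le q^b$, and the four top coefficients. Let $\mathfrak M$ be the smooth algebraic stack of rank two vector bundles on $\bP^1$ with $K^1$-level structure at $\infty$. A point of it is a bundle $\Lambda$ on $\bA^1$ with a $K^1$-orbit of identifications $\Lambda\otimes K_\infty\cong K_\infty^2$. Let $p:\Hk\to\mathfrak M$ be the natural map. Let $\mathfrak V\to\mathfrak M$ classify, in addition, a vector of $\Lambda$ in each box.

On $\kappa\ne0$, replace $D$ by $\kappa D$. Then $\cK$ is the proper direct image, from an open subset of $\Gm\times(\Hk\times_{\mathfrak M}\mathfrak V)$, of a complex pulled back from $\mathfrak V$. So the hypothesis implies that $(p,g):\Hk\to\mathfrak M\times\bA^k$ fails to be smooth at some point whose lattice $\Lambda$ contains the two vectors. Since $g$ is smooth on $\Hk$, some non-zero cotangent vector $\vartheta$ of $\mathfrak M$ pulls back to a covector $\theta$ in the span of the $dg_i$.

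By Serre duality, $\vartheta$ is an endomorphism of $\Lambda$ that is orthogonal to $\mathrm{Lie}\,K^1$ under the pairing $\Res_\infty\tr(\vartheta\xi)\,dt$. This says that its diagonal entries have negative degree, and that its off-diagonal entries obey the stated bounds. Its value on a deformation $\Lambda\mapsto(1+\epsilon\xi)\Lambda$ made at a finite point $s$ is $\Res_s\tr(\vartheta\xi)\,dt$.

If $\xi$ is regular at $s$, this deformation is tangent to the fibre of $\Hk\to U$, so the residue vanishes. Hence $\vartheta$ has polynomial entries, and its diagonal is zero. At a root $s$ of $Q_0$, choose a basis in which $\Lambda$ is locally spanned by $e_1$ and $(t-s)e_2$. Moving $s$ corresponds to $\xi=\mathrm{diag}(0,-(t-s)^{-1})$. Since $\tr\vartheta=0$, in this basis we get $\theta_s=-\vartheta_{22}(s)=\vartheta_{11}(s)$.
\end{proof}

We call a polynomial $\omega\ne0$ \emph{special} for $x\in X$ if $\deg\omega\le n-2$ and
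\begin{align*}
\omega=\omega_1A=\omega_2B=-\omega_3C=-\omega_4D
\end{align*}
for polynomials $\omega_i$ with $\deg\omega_1<n-a$ and $\deg\omega_2<n-b$. Let
\begin{align*}
\Gamma:\widetilde Y\times_U\cG\times\Gm^4\longrightarrow\cJ\times\bA^4
\end{align*}
be $\ev$ followed by the actions of $\cG$ on $\cJ$ and of $\Gm^4$ on $\bA^4$. By equivariance, $\Gamma^*(\cN\boxtimes\cW)$ is the pullback of $\cK$ tensored with a lisse sheaf of rank one.

\begin{lemma}\label{torus}
Consider $\Gamma$ on a geometric fibre over $U$, at a point $(x,1,1)$. Every non-zero covector that annihilates the image of $d\Gamma$ arises from a polynomial $\omega$ that is special for $x$. Its components on the four copies of $\cA/Q$ are
\begin{align*}
\ell_i(F)=\sum_{Q(s)=0}\Res_s\frac{\omega_iF}{Q}\,dt .
\end{align*}
In particular, $\Gamma$ is smooth at $(x,1,1)$ whenever $x\in X$ has $\kappa=0$.
\end{lemma}

\begin{proof}
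Every functional on $\cA/Q$ has this form, with $\deg\omega_i<n$. The component along $\kappa$ vanishes, as $\kappa$ is a coordinate on $\widetilde Y$. Let $\mu_1,\dots,\mu_4$ be the components on $\bA^4$. Varying $A$ gives $\ell_1(F)+\mu_1F_a=0$ for all $F\in V_a$. So $\deg\omega_1\le n-1-a$, with equality if and only if $\mu_1\ne0$. Varying in $\Gm^4$ gives $\mu_1A_a=0$. In either case $\deg\omega_1A\le n-2$, and the same holds for $B,C,D$.

Varying in $\cG$ shows that $\omega_1A$, $\omega_2B$, $-\omega_3C$ and $-\omega_4D$ are congruent modulo $Q$. They are therefore equal. If their common value is zero, then all $\omega_i$ and $\mu_i$ vanish. Finally, if $\kappa=0$ and $\omega$ is special, then $Q\mid AB\mid\omega^2$. This is impossible, since $Q$ has at least $n-1$ distinct roots.
\end{proof}

The following lemma is the key step.

\begin{lemma}\label{collision}
In case (ii), suppose that $\bullet=*$ and $a,b\le n-2$. Then every constituent of $\cF$ that is supported on $s_1=s_2$ has weight at most $\sigma+O(1)$.
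\end{lemma}

\begin{proof}
Let $f=s_1-s_2$. Such a constituent is also a constituent of $\varphi_f\cF=R\pi_!\varphi_f\cK$, in the same degree. So it suffices to show that this complex lies in ${}^pD^{\le\sigma+O(1)}$.

\emph{Points with $\kappa\ne0$.} Suppose that $f\pi$ is not ULA at such a point, and apply Lemma \ref{lattice}. We have $\theta_s=0$ at every root of $Q_0$, so $\vartheta$ kills both $(A,C)$ and $(\kappa D,B)$ modulo $Q_0$. Thus $Q_0$ divides $\beta C$ and $\gamma D$. But $\deg\beta C<a\le\deg Q_0$ and $\deg\gamma D<b\le\deg Q_0$. Hence $\vartheta=0$, a contradiction. So $\varphi_f\cK$ is supported on $\kappa=0$.

\emph{Points with $\kappa=0$.} Consider the points in the support of $\cN$ where $A,B,C,D$ have exactly $i$ common zeros among the roots of $Q_0$. They have codimension at least $n-2+3i$ in $\cJ$, and the stalks there lie in degrees at most $2i+4$. So $\cN\in{}^pD^{\le\dim\cJ-n+6}$, while $\cW\in{}^pD^{\le4}$. By Lemma \ref{torus}, $\Gamma$ is smooth along $\kappa=0$. It follows that, with $m=\sigma+7$,
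\begin{align}\label{phiK}
\varphi_f\cK\in{}^pD^{\le m},\qquad\text{and}\qquad\varphi_f\cK=\ev^*(\varphi_f\cN\boxtimes\cW)\ \text{ along }\kappa=0 .
\end{align}

Fix a geometric point of $\{f=0\}$, lying over a point with $e$-dimensional closure. We must show that the cohomology of $\varphi_f\cK$ on the fibre lies in degrees at most $m-e$.

Stratify the locus $\{\kappa=0,\ AB=0\}$ in the fibre of $\cJ$ according to the four divisors $(A,Q),\dots,(D,Q)$. The strata are orbits of $\cG^+=((\cA/Q)^*)^4$, with smooth connected stabilisers. At each root of $Q$, one of $A,B$ vanishes. Letting $u$ act on that entry at that root, we embed the group $\cG'=\{u\in(\cA/Q)^*:u(s_1)=1\}$ in the stabiliser, in such a way that $\cG^+=\cG\times\cG'$. So each stratum is also an orbit of $\cG$ with connected stabiliser. By equivariance, each cohomology sheaf of $\varphi_f\cN$ on it is a sum of rank one lisse sheaves of finite order prime to the characteristic.

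The corresponding stratum $\Sigma$ in the fibre of $X$, if non-empty, is open in a product of four projective spaces. The first is $\{A:(A,Q)\text{ is a multiple of }G\}\cong\bP(V_{a-\deg G})$, for a fixed $G\mid Q$, and the others are similar. The complement of $\Sigma$ is a union of hyperplanes, each given by evaluation at a root of $Q$. The top coefficient gives one more hyperplane in each factor, namely evaluation at $\infty$. Evaluations at distinct points of $\bP^1$ are in general position, so all these hyperplanes have normal crossings.

Let $k=\dim\Sigma$. The generic point of $\Sigma$ lies over a point of $Y$ with $(e+k)$-dimensional closure. So (\ref{phiK}) shows that $\varphi_f\cK|_\Sigma$ is an iterated extension of complexes $Rj_*\mathcal T[-i]$ with $i\le m-e-k$. Here $\mathcal T$ is lisse and tame, and $j$ is the inclusion of the complement of the hyperplanes at $\infty$. This is where we use $\bullet=*$.

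For tame sheaves and normal crossings, $Rj_*$ commutes with extension by zero across the other hyperplanes. So $H_c^*(\Sigma,Rj_*\mathcal T)$ is the ordinary cohomology of a constructible sheaf on $\bA^k$. By Artin's vanishing theorem it lies in degrees at most $k$. Each stratum therefore contributes in degrees at most $m-e$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{very}]
We fix $h$ and use downward induction on $n$. Corollary \ref{base} gives the cases $n=h,h+1$. Let $n\le h-1$, and put $\ba'=(a+1,b+1,c+1,d+1)$. This has the same $h$. For moduli of degree $n+2$ it is admissible and satisfies the hypothesis of Lemma \ref{collision}. Let $U$, $\Hk$ and $\cF$ be the objects of case (ii) for $\ba'$ and $n+2$.

Let $\overline U$ be the variety of coprime pairs $(R,Q_0)\in\cM_2\times\cH_n$, and let $Z\subset\overline U$ be the divisor on which $R$ has a double root. Let $\overline\Hk\to\overline U$ be the smooth variety of lattices of determinant $RQ_0$. Forgetting $\Lambda_1$ gives a proper map $\rho:\Hk\to\overline\Hk$ of generic degree two. As both varieties are smooth, the trace map splits
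\begin{align*}
R\rho_*\overline{\mathbb Q}_\ell=\overline{\mathbb Q}_\ell\oplus\mathcal S .
\end{align*}
The trace of $\mathcal S$ at $\Lambda$ is one less than the number of choices of $(s_1,\Lambda_1)$. It is $\mu(R)$ if $R$ is square-free. If $R=(t-s)^2$, it is $q$ when $\Lambda\subset(t-s)\cA^2$ and $0$ otherwise.

Construct $\cF^-$ on $\overline U$ in the same way as $\cF$, using $\overline\Hk$ with coefficients $\mathcal S$. It is a direct summand of the direct image of $\cF$ under the finite map $U\to\overline U$. So by Lemma \ref{collision}, its constituents supported on $Z$ have weight at most $\sigma+c_2$, with $c_2$ absolute. Dividing $A,B,C,D$ by $t-s$ preserves their top coefficients, and hence
\begin{align*}
(q-1)^3\,t_{\cF^-}(R,Q_0)=\begin{cases}\mu(R)\,S^*_{RQ_0}(\ba')&\text{if $R$ is square-free,}\\ q\,S^*_{Q_0}(\ba)&\text{if }R=(t-s)^2 .\end{cases}
\end{align*}

By the inductive hypothesis, the sum of $|t_{\cF^-}|^2$ over $\overline U\setminus Z$ is $\lesssim q^{\sigma+c_1-2}$. Apply Lemma \ref{weights} on this open set. It shows that every simple $\cE$ that has non-zero multiplicity in $[\cF^-]$, and is not supported on $Z$, has weight at most $\sigma+c_1-2$. For such $\cE$, the complex $\cE|_Z[-1]$ is perverse, with weights at most $\sigma+c_1-3$. So Lemma \ref{weights} on $Z$ gives
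\begin{align*}
\sum_{Z(\Fq)}|t_{\cF^-}|^2\lesssim q^{\sigma+c_1-3}+q^{\sigma+c_2}.
\end{align*}
The left side is at least $(q-n)q^2(q-1)^{-6}\sum_{Q_0}|S^*_{Q_0}(\ba)|^2$. This completes the induction, provided that we take $c_1\ge c_2+3$.
\end{proof}

\section{Fourth Moments: Individual Moduli}

\begin{proposition}\label{individual}
For $Q\in\cP_n$, every mildly or very unbalanced sum satisfies
\begin{align*}
|S^\bullet_Q(\ba)|\le e^{O(n)}q^{\sigma/2-n/4+O(1)} .
\end{align*}
\end{proposition}

We work on the geometric fibre of $X$ over $Q$, in case (i). We call $x$ \emph{diagonal} if $AB=\kappa CD$. Recall that a point with a special polynomial has $\kappa\ne0$.

\begin{lemma}\label{offdiag}
The pairs $(x,\omega)$, where $x$ is not diagonal and $\omega$ is special for $x$, form a set of dimension at most $n/2$. For each of them, $F=AB/(CD)$ has non-zero derivative.
\end{lemma}

\begin{proof}
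Each $\omega$ belongs to finitely many $x$. Fix the set $S_0$ of common roots of $\omega$ and $Q$, and let $z_1,\dots,z_r$ be the other roots of $\omega$. Fix also the orders of $\omega,A,B,C,D$ at all these points. Put $m_i=\ord_{z_i}F$ and $n_1=n-|S_0|\ge2$. The function $F$ takes the value $\kappa$ at the $n_1$ remaining roots of $Q$. It is not constant, so its degree is at least $n_1$.

Choose $I\subset\{i:m_i\ne0\}$ maximal subject to $\sum_I|m_i|<n_1$. If two members of our family have the same $z_i$ for $i\notin I$, then the quotient of their functions $F$ has degree less than $n_1$ and takes one value at $n_1$ points. It is therefore constant. So the family has dimension at most
\begin{align*}
1+r-|I|\le n-1-\delta,\qquad\delta:=\sum_{s\in S_0}\ord_s\omega+\sum_{i\in I}\ord_{z_i}\omega+\sum_{i\notin I}(\ord_{z_i}\omega-1).
\end{align*}
We have $\ord_{z_i}\omega\ge|m_i|/2$. If some $i\notin I$ has $m_i\ne0$, then maximality gives $\delta\ge|S_0|+n_1/2-1$. Otherwise, $\sum_{S_0}|\ord_sF|+\sum_I|m_i|\ge\deg F\ge n_1$. For $s\in S_0$, either both or neither of $AB$ and $CD$ vanish at $s$, so $\ord_s\omega\ge(|\ord_sF|+1)/2$. Thus $\delta\ge(|S_0|+n_1)/2$. In both cases $\delta\ge n/2-1$, which proves the first claim.

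Suppose that $F'=0$, and let $p$ be the characteristic. Then $AB=GF_1^p$ and $\kappa CD=GF_2^p$, with $F_1\ne F_2$ coprime. Both products divide $\omega^2$, so $\rad(G)F_i\mid\omega$ for $i=1,2$. But $Q$ is square-free and divides $G(F_1-F_2)^p$. Hence $n\le\deg\rad(G)+\max_i\deg F_i\le n-2$, which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{individual}]
Consider first a mildly unbalanced sum. After ordering the roots of $Q$, the bundle $\cJ$ becomes $\bA^{4n+1}\times U$, and $\cN$ is pulled back from the first factor. The covector on $\bA^{4n+1}\times\bA^4$ attached to a special $\omega$ in Lemma \ref{torus} pulls back to
\begin{align}\label{theta}
\sum_{Q(s)=0}\frac{\Theta(s)}{Q'(s)}\,ds,\qquad\Theta=\omega_1A'+\omega_2B'+\omega_3C'+\omega_4D'=\omega F'/F .
\end{align}
Suppose that the span of the $dg_i$ contains none of the covectors (\ref{theta}) belonging to $x$. Then the map to $\bA^{4n+1}\times\bA^4\times\bA^k$ given by $\Gamma$ and $g$ is smooth, so $g\pi$ is ULA at $x$. As $x$ runs over the non-diagonal points, Lemma \ref{offdiag} and $\deg\Theta<n$ show that these covectors are non-zero and lie in a cone of dimension at most $n/2$.

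At a diagonal point we use Lemma \ref{lattice}. Let $(A_0,C_0)$ generate the intersection of $\Lambda$ with the line through $(A,C)$ and $(\kappa D,B)$. Then $A_0C_0\ne0$, $\deg A_0\le d$ and $\deg C_0\le c$. Since $\vartheta\Lambda\subset\Lambda$, the polynomial $\gamma A_0^2-\beta C_0^2$ is divisible by $Q$. Its degree is less than $\max(b+d,a+c)<n$, so it is zero. Hence $\beta\gamma=\xi^2$ for a polynomial $\xi\ne0$ of degree at most $h/2-1$, and $\theta_s=\pm\xi(s)$. As $h\le n$, these covectors too are non-zero and lie in a cone of dimension at most $n/2$.

A general subspace of dimension $k=\lceil n/2\rceil$ meets both cones only at the origin. So a general linear map $g$ from the roots to $\bA^k$ has $g\pi$ ULA near the whole fibre over $Q$. By properness, $g$ is ULA for $\cF$ near $Q$. Proposition \ref{mild} and Lemma \ref{pointwise} give $|S_Q^!(\ba)|^2\lesssim q^{\sigma-n/2+O(1)}$.

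For a very unbalanced sum we keep $Q$ fixed and vary $y$ in the $n$-dimensional torus $(\cA/Q)^*$. Let $S(y)$ be the sum of $W^*$ over the solutions of $AB\equiv yCD\pmod Q$ with $ABCD$ coprime to $Q$. Over the base field $Q$ is prime, so $S(1)=S^*_Q(\ba)$ there.

Over any extension we have $L_e^*(\chi)\lesssim q^{e/2+1}$ for all $\chi$ modulo $Q$ and $e<n$. For $\chi\ne\chi_0$ this follows from Lemma \ref{FE}. For $\chi_0$ it holds because $\sum L^*_e(\chi_0)x^e=(1-x)^{-1}\prod_{P\mid Q}(1-x^{\deg P})$. Hence $\sum_y|S(y)|^2\lesssim q^{\sigma+O(1)}$ by Parseval's identity.

The function $(q-1)^{-3}S(y)$ is the trace function of a complex constructed like $\cF$. We replace $\cN$ by the extension by zero of its restriction to the locus where $A,B,C,D$ are units, and we replace $D$ by $yD$ in the reduction modulo $Q$. At $y=1$, the covector (\ref{theta}) is replaced by
\begin{align*}
-\sum_{Q(s)=0}\frac{\omega(s)}{Q'(s)}\,dy(s)\ne0 .
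\end{align*}
At a diagonal point, $\omega^2=\kappa\omega_1\omega_2CD$ has degree at most $2n-2-h$, so $\deg\omega\le n/2-1$. Together with Lemma \ref{offdiag}, this shows that all these covectors lie in a cone of dimension at most $n/2$. As before, $|S(1)|^2\lesssim q^{\sigma-n/2+O(1)}$.

It remains to check that Lemma \ref{Betti} applies. By (\ref{nu}), after fixing $\deg G$, the sum $S_Q^\bullet$ runs over the solutions of
\begin{align}\label{equations}
AB-CD=QH,\qquad Q=GQ_1,\qquad A=GA_1,\ \dots,\ D=GD_1 .
\end{align}
These are $O(n)$ quadratic equations in $O(n)$ coefficients. Splitting according to the degrees of $A,B,C,D$, and adjoining the inverses of their leading coefficients, puts the weight into the required form. For $S(1)$ we take $G=1$ and also adjoin the inverse of $CD$ modulo $Q$.
\end{proof}

\section{Fourth Moments}

\begin{proof}[Proof of Theorem \ref{shifted}]
The second bound follows from Propositions \ref{reduction} and \ref{individual}.

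For the first, note that $Q\in\cM_n$ is square-free exactly when $F_1Q+F_2Q'=1$ has a solution with $\deg F_i<n$, and that this solution is unique. Adjoining this equation to two copies of (\ref{equations}) shows that Lemma \ref{Betti} applies to $\sum_{Q\in\cH_n}|S_Q^\bullet(\ba)|^2$. So Propositions \ref{mild} and \ref{very} give
\begin{align*}
\sum_{Q\in\cP_n}q^{-\sigma}|S_Q^\bullet(\ba)|^2\le e^{O(n)}q^{O(1)}
\end{align*}
for every $q$, and for each of the $O(qn^4)$ sums in Proposition \ref{reduction}. Since $|\cP_n|\gg q^n/n$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $x\ge0$ we have $x^r\le r!\,(2n)^r(1+1/n)^x$. So (\ref{derivs}) gives
\begin{align*}
|M_{k,l}(Q)-P_{k,l}(n)|\le(2k+2l)!\,(2n)^{2k+2l}\,\|I_Q-\cR_n\| .
\end{align*}
Now apply Theorem \ref{shifted}, with $q_0(\epsilon)=c_0^{2/\epsilon}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
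For $A\in\cM_1$ and $B\in\cM_{n-1}$, we have $AB\equiv1\pmod Q$ if and only if $AB=Q+1$. So the coefficient of $z_1z_2^{n-1}$ in $I_Q$ is
\begin{align*}
q^{-n/2}\Big(r(Q)-\frac{q^n}{q^n-1}\Big),
\end{align*}
where $r(Q)$ is the number of distinct roots of $Q+1$ in $\Fq$. Choose $\lambda\in\Fq\setminus\{0,-1\}$. By the prime polynomial theorem for arithmetic progressions \cite{Rosen}, each of the classes $-1$ and $\lambda$ modulo $t^q-t$ contains a proportion $\gg_q1$ of $\cP_n$. On these classes $r(Q)$ equals $q$ and $0$ respectively. So on at least one of them, this Fourier coefficient of $I_Q-F$ has modulus at least $q^{-n/2}$.
\end{proof}

\end{document}
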